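\documentclass[prl,onecolumn,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\begin{document}

\title{Glassy Equilibration of Strongly Interacting Bosons in Highly Coordinated 2D Lattices with Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain wall of interacting bosons was seen to survive in a disordered optical lattice [J.-y. Choi et al., Science \textbf{352}, 1547 (2016)], and Gutzwiller mean-field simulations suggest that the cause could be glassy dynamics instead of many-body localization. We solve the quantum dynamics of this quench in a controlled limit. We take the Bose-Hubbard model, with a fixed occupation cutoff, on two-dimensional lattices with large coordination number $z$ and no short loops. We prove that the site occupations obey a closed kinetic equation when the disorder strength $\Delta$ and the hopping $J$ satisfy $J\sqrt z\ll\Delta\ll Jz$. This holds for typical disorder realizations, for any interaction, trap and system size, and over any fixed number of relaxation times. For strong interactions the wall melts with a glassy tail, and its imbalance has an apparent disorder threshold that drifts linearly with the observation time. At infinite temperature, even the infinite-time memory of the occupations vanishes in this limit.
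\end{abstract}

\maketitle

\emph{Introduction}.---Optical lattices allow disorder and interactions to be tuned separately \cite{bloch}. Disorder alone produces Anderson insulators \cite{anderson,billy}, and interactions alone produce Mott insulators (MIs) \cite{greiner}. Together they can produce a Bose glass in the ground state \cite{fisher} and many-body localization (MBL) at high energy \cite{basko,schreiber}. Avalanche arguments suggest that MBL is unstable in two dimensions (2D) \cite{deroeck,huveneers}, although strong disorder provably makes the dynamics very slow \cite{mcdonough}.

In the experiment of Ref.~\cite{choi}, a 2D MI occupying one half of a trap was released into a random potential. The imbalance ${\cal I}$ between the two halves decayed at weak disorder and appeared to saturate at strong disorder. Yan, Hui, Rigol, and Scarola \cite{yan} reproduced the main observations with Gutzwiller mean-field theory (GMFT), which cannot describe MBL. They concluded that the data are also compatible with glassy relaxation. The quench was later simulated with the Gross-Pitaevskii equation as well \cite{mallick}.

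These simulations do not establish that the quantum dynamics is glassy. GMFT has no dynamics at all for a pure MI, so in Ref.~\cite{yan} the motion is seeded by a small superfluid edge, and the time origin and the analysis window are adjusted. GMFT does become exact at large coordination number $z$ \cite{snoek,farhat}. However, the error bounds of Ref.~\cite{farhat}, obtained for clean hypercubic lattices, grow at least exponentially in time. They reach times at most logarithmic in $z$, whereas the relaxation found below takes a time that is a power of $z$.

We derive the equation that replaces GMFT on this long time scale, for large $z$ and lattices without short loops. Like GMFT, it is a closed equation for single-site density matrices that treats the interaction exactly. It needs no seed and no fitted parameter, and we bound its distance from the Schr\"odinger dynamics. Its solution shows a slowly decaying imbalance and an upturn of ${\cal I}$ with disorder, in a system that provably relaxes. In this regime the glassy scenario of Ref.~\cite{yan} is therefore a property of the exact dynamics.

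Golden-rule equations for resonant exchange go back to the theory of spin diffusion \cite{bloembergen}. Self-consistent treatments of spins on trees or at large $z$, without error bounds, appear in Refs.~\cite{feigelman,graesser,lunkin}. Our proof combines the cavity method \cite{abouchacra}, disorder-averaged influence functionals \cite{feynman,sonner}, and Davies' weak-coupling argument \cite{davies}. In the last of these the bath is given. Here the bath is the interacting system itself, far from equilibrium, and the new step is to prove that its memory stays short.

\emph{Model}.---Let $\Lambda$ be a finite connected part of the square lattice with at least two points. We replace each point $i$ by a cell of $M$ sites and bond each site to exactly $m$ sites in each adjacent cell, so that $z=4m$ in the bulk. The Hamiltonian is
\begin{equation}
\hat H=-J\sum_{\langle xy\rangle}\big(\hat b_x^\dagger\hat b_y+\hat b_y^\dagger\hat b_x\big)+\frac U2\sum_x\hat n_x(\hat n_x-1)+\sum_x\epsilon_x\hat n_x ,
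\label{eq:H}
\end{equation}
with $J>0$ and occupations restricted to $n_x\le q$. The cutoff $q$ is arbitrary but fixed, and $q=1$ gives hard-core bosons. The square lattice of Refs.~\cite{choi,yan} is the case $m=M=1$.

We need a large girth, which is the length of the shortest loop. Periodic lattices with any $m$ and arbitrarily large girth exist, with $M$ independent of $\Lambda$. Since free groups are residually finite, there is a finite group with generators $\sigma_1,\dots,\sigma_{2m}$ in which no nonempty reduced word up to a given length equals the identity. Label the sites of a cell by the group elements $h$, and bond $(i,h)$ to $(i+\hat x,h\sigma_k)$ and $(i+\hat y,h\sigma_{m+k})$ for $k\le m$. A short loop would spell such a word. This is a variant of the $M$-layer construction \cite{altieri}.

The energies $\epsilon_x$ are independent. In cell $i$ they have density $\Delta^{-1}g[(\epsilon-V_i)/\Delta]$, where $V_i$ is the trap potential. We assume that $g$ and its first three derivatives are continuous, bounded, and integrable, as for a Gaussian. The initial state is a product over sites, independent of the disorder. Each site of cell $i$ holds $n$ bosons with probability $p_i^0(n)$, with no coherence between different $n$. This includes MI domain walls and thermal states of a deep lattice.

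We set $\hbar=1$ and define the kinetic time and the small parameter
\begin{equation}
\tau=\frac{mJ^2t}{\Delta},\qquad \eta=\frac{mJ^2}{\Delta^2}+\frac{\Delta^2}{m^2J^2}.
\label{eq:scales}
\end{equation}
Thus $\eta\ll1$ means $J\sqrt z\ll\Delta\ll Jz$. We use $\Delta$ as the energy unit unless it is shown, and write $g_i(\epsilon)=g(\epsilon-V_i)$.

\emph{Methods}.---The kinetic equation evolves a distribution $p_i(n;\epsilon,\tau)$ for each cell and each site energy, starting from $p_i^0(n)$:
\begin{align}
\partial_\tau p_i(n;\epsilon)&=\Phi_i(n-1;\epsilon)-\Phi_i(n;\epsilon),\nonumber\\
\Phi_i(n;\epsilon)&=2\pi(n+1)\sum_{j\sim i}\big[f_j^+(\epsilon+Un)\,p_i(n;\epsilon)-f_j^-(\epsilon+Un)\,p_i(n+1;\epsilon)\big].
\label{eq:kin}
\end{align}
The sum is over adjacent cells, and $\Phi_i(-1)=\Phi_i(q)=0$. The functions
\begin{align}
f_j^+(\omega)&=\sum_{k=0}^{q-1}(k+1)\,g_j(\omega-Uk)\,p_j(k+1;\omega-Uk),\nonumber\\
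f_j^-(\omega)&=\sum_{k=0}^{q-1}(k+1)\,g_j(\omega-Uk)\,p_j(k;\omega-Uk)
\label{eq:f}
\end{align}
are the spectral densities with which cell $j$ supplies and accepts a boson of energy $\omega$. They play the role that the order parameter plays in GMFT. We abbreviate Eq.~\eqref{eq:kin} as $\partial_\tau p_i=L_i(\epsilon,\tau)p_i$, where the rate matrix $L_i$ depends on the solution through $f^\pm_j$.

Let $P_x(n,t)$ be the exact probability of finding $n$ bosons at site $x$, in one disorder realization. Let $\E_\epsilon$ be the disorder average at fixed $\epsilon_x=\epsilon$.

\medskip\noindent\textbf{Theorem.} \emph{For each $g$, $q$, and $\tau_*<\infty$ there is a constant $C$ with the following property. If the girth is at least $C\Delta/J$, then for every site $x$ in any cell $i$, all $n$ and $\epsilon$, and all $0\le\tau\le\tau_*$,}
\begin{equation}
\big|\E_\epsilon P_x(n,t)-p_i(n;\epsilon,\tau)\big|\le C\eta,\qquad
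\E_\epsilon\big[P_x(n,t)-p_i(n;\epsilon,\tau)\big]^2\le C\eta .
\label{eq:main}
\end{equation}
\emph{The constant does not depend on $m$, $M$, $J$, $\Delta$, $U$, $V$, $\Lambda$, or $p^0$. If site $x$ alone starts from a different distribution, the same bounds hold with $p_i$ replaced by the solution of $\partial_\tau p=L_ip$ with that initial value and unchanged $L_i$.}
\medskip

The second bound shows that the kinetic equation describes typical realizations and not only their average. For $\Delta=Jm^{3/4}$ one has $\eta=2m^{-1/2}$. The upper end of the window, $\Delta\sim Jz$, is within a logarithm of the one-particle localization threshold on a tree, $\Delta\sim Jz\ln z$ \cite{abouchacra,bapst}. The appendix contains all proofs.

\emph{Quenched dynamics}.---We now fill some cells in the left half with one boson per site and leave all other cells empty. We follow ${\cal I}=(N_L-N_R)/(N_L+N_R)$, where $N_L$ and $N_R$ are the expected boson numbers in the two halves. For hard-core bosons, Eq.~\eqref{eq:kin} is linear in $\bar n_i=p_i(1)$:
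\begin{equation}
\partial_\tau\bar n_i(\epsilon)=2\pi\sum_{j\sim i}g_j(\epsilon)\big[\bar n_j(\epsilon)-\bar n_i(\epsilon)\big].
\label{eq:hc}
\end{equation}
Each energy shell diffuses at a rate set by its own density of states. Let ${\cal I}_K(\tau)$ be the imbalance of the cell densities $\int g_i\bar n_i\,d\epsilon$. For $q\ge2$, resonances involving doubly occupied sites are measured by
\begin{equation}
\theta=\max_{i\sim j}\int g_i(\epsilon)\,g_j(\epsilon+U)\,d\epsilon ,
\end{equation}
which tends to zero as $U/\Delta\to\infty$. For $q=1$ we put $\theta=0$.

\medskip\noindent\textbf{Corollary 1.} \emph{Let a fraction $\phi$ of the cells be filled. Under the conditions of the theorem,}
\begin{equation}
\big(\E\,[{\cal I}(t)-{\cal I}_K(\tau)]^2\big)^{1/2}\le C(\sqrt\eta+\theta)/\phi .
\label{eq:imb}
\end{equation}
\emph{If $g>0$ and a reflection symmetry of $\Lambda$ and $V$ exchanges the two halves, then ${\cal I}_K(\tau)\to0$ as $\tau\to\infty$.}
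\medskip

The wall therefore melts to any prescribed accuracy once $\eta$ and $\theta$ are small and the girth is large. GMFT predicts ${\cal I}=1$ at all times for the same state, so it is accurate for $t\ll\Delta/(zJ^2)$ and fails on that scale.

The melting can be found in closed form. Take a rectangle with an even number $L$ of columns, no trap, and a filled left half. Then
\begin{equation}
{\cal I}_K(\tau)=\sum_{k\ {\rm odd},\ k<L}\frac{8}{L^2\lambda_k}\,F(2\pi\lambda_k\tau),\qquad
F(s)=\int g(\epsilon)\,e^{-sg(\epsilon)}\,d\epsilon ,
\label{eq:exact}
\end{equation}
with $\lambda_k=4\sin^2(\pi k/2L)$. Sites in the tails of $g$ have few resonant partners, so the relaxation times are broadly distributed. For Gaussian disorder with standard deviation $\Delta$,
\begin{equation}
{\cal I}_K(\tau)\sim\frac{L^2+2}{12\sqrt2\,\pi\,\tau\sqrt{\ln\tau}}\qquad(\tau\to\infty).
\label{eq:tail}
\end{equation}
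The decay is nonexponential even for a fixed number of cells.

The theorem also gives the entanglement that GMFT omits. The full state is pure, and number conservation makes the density matrix of a site diagonal. The entanglement entropy of site $x$ is thus the Shannon entropy of $P_x$. In the solution \eqref{eq:exact} it rises from zero to $\ln2$.

\emph{Apparent localization}.---Equation~\eqref{eq:exact} decreases from one to zero and involves $t$ and $\Delta$ only through $t/\Delta$. At a fixed observation time, the imbalance is small at weak disorder and turns upward at strong disorder. It crosses the level ${\cal I}_K(\tau_0)$ at
\begin{equation}
\Delta_*(t)=mJ^2t/\tau_0 ,
\end{equation}
as long as this value lies in the window $\eta\ll1$. This gives an exact law for the drift of the upturn that Ref.~\cite{yan} found numerically. No transition takes place at $\Delta_*$.

A flat imbalance curve is not conclusive either. Let $g_{\rm G}$ be the unit Gaussian and take $g(\epsilon)=(1-w)g_{\rm G}(\epsilon)+wR^{-1}g_{\rm G}(\epsilon/R)$ with $0<w<1$. Dominated convergence in Eq.~\eqref{eq:exact} gives
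\begin{equation}
\lim_{R\to\infty}{\cal I}_K(\tau)=w+(1-w)\,{\cal I}_K^{\rm G}\big((1-w)\tau\big),
\end{equation}
where ${\cal I}^{\rm G}_K$ is the Gaussian result. Choosing $R$ large and then $\eta$ and $\theta$ small, the exact imbalance drops to any chosen height $w$ and stays close to it for as many decades as desired. By Corollary 1, the wall still melts afterwards.

\emph{Infinite times}.---The theorem covers finite $\tau$, but it also limits the memory at infinite time. Let ${\cal N}$ be the Hilbert space dimension, $|\alpha\rangle$ the eigenstates of $\hat H$, and $\delta\hat n_x=\hat n_x-q/2$. The infinite-time average of the infinite-temperature autocorrelation $c_x(t)={\cal N}^{-1}{\rm Tr}[\delta\hat n_x(t)\,\delta\hat n_x]$ is
\begin{equation}
Q_x=\frac1{\cal N}\sum_{E_\alpha=E_\beta}|\langle\alpha|\delta\hat n_x|\beta\rangle|^2 .
\end{equation}
It bounds the variance of $\langle\alpha|\hat n_x|\alpha\rangle$ over eigenstates. It also bounds the squared overlap of $\delta\hat n_x$ with any normalized conserved operator \cite{mazur}. At $J=0$ it equals $q(q+2)/12$, and it stays close to that value deep in an MBL phase.

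\medskip\noindent\textbf{Corollary 2.} \emph{Let $g>0$, and let $|V_i-V_j|\le v\Delta$ for adjacent cells. For every $\delta>0$ there are $\eta_0>0$ and $C$, depending only on $\delta$, $g$, $q$, and $v$, such that $\E\,Q_x\le\delta$ whenever $\eta\le\eta_0$ and the girth is at least $C\Delta/J$. This holds for all $U$, $\Lambda$, and $x$.}
\medskip

These finite-range 2D models thus have no integrals of motion close to the site occupations, however large the system. This is so even though $\Delta$ far exceeds the local hopping bandwidth $J\sqrt z$.

\emph{Discussion}.---Reference~\cite{yan} showed that an approximation without MBL can imitate the experiment. We have proved that exact, isolated Bose-Hubbard dynamics can produce a slow tail, a disorder upturn, and a long plateau in a wall that goes on to melt. We have also obtained the relaxation law, with error bounds. The mechanism is incoherent resonant exchange, which needs no order parameter and is absent from GMFT for an MI initial state.

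The result has limits. It requires large $z$ and large girth, which makes $M$ at least exponentially large in $\Delta/J$. It does not cover the $z=4$ lattice of Ref.~\cite{choi}, and so does not decide whether that experiment is localized. The kinetic time is long compared with $1/\Delta$ and $1/(J\sqrt z)$, but short compared with the single-bond time $1/J$. Our constants depend on $q$ and $\tau_*$, and $Q_x$ is shown to be small, not zero, at fixed $\eta$. The theorem and Corollary 2 hold for every $U$, while melting of the wall is proved for $U\gg\Delta$. Equation~\eqref{eq:hc} conserves the population of each energy shell, so we do not claim convergence to a Gibbs state. Within these limits the analysis suggests a test: in a flat trap, glassy relaxation of this kind makes imbalance curves for different disorder strengths collapse when plotted against $t/\Delta$.

\section*{Appendix: Proofs}

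We set $\Delta=1$, $\kappa=mJ^2$, and $T_*=\tau_*/\kappa$. Constants $C$ depend only on $g$, $q$, and $\tau_*$, and may change from line to line. We may assume that $\eta$ is small, since otherwise Eq.~\eqref{eq:main} holds with a larger $C$. Note that
\begin{equation}
\kappa\le\eta,\qquad 1/m=\kappa/(mJ)^2\le\eta,\qquad JT_*\le\tau_*\sqrt\eta .
\label{eq:small}
\end{equation}

\emph{Regularity of the kinetic equation}.---Put $\gamma(r)=(1+|r|)^{-3}$ and $\hat g_i(r)=\int g_i(\epsilon)e^{i\epsilon r}d\epsilon$.

\medskip\noindent\textbf{Lemma 1.} \emph{Equation~\eqref{eq:kin} has a unique global solution, consisting of probability distributions. For $\tau\le\tau_*$,}
\begin{equation}
|\hat g_i(r)|\le C\gamma(r),\qquad\Big|\int g_i(\epsilon)\,p_i(n;\epsilon,\tau)\,e^{i\epsilon r}d\epsilon\Big|\le C\gamma(r).
\label{eq:decay}
\end{equation}

\emph{Proof.} Replace $f_j^\pm$ by their positive parts. The equation is then locally Lipschitz on bounded continuous functions of $\epsilon$. For each $\epsilon$ it is a master equation with nonnegative rates, so $p_i$ remains a probability distribution. Hence the replacement has no effect, the rates are bounded, and the solution is global.

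The original equation is also locally Lipschitz on functions with three bounded continuous derivatives. The equation for the $k$th derivative in $\epsilon$ is linear in the $k$th derivatives, with bounded coefficients and a source that is polynomial in lower derivatives. Gronwall's inequality bounds the derivatives successively for $k=1,2,3$. The shifts by $U$ and $V_i$ do not affect these bounds. Therefore $g_ip_i$ has three integrable derivatives, and integration by parts gives Eq.~\eqref{eq:decay}. $\square$

\medskip
\emph{Reduction to a tree}.---Let $\hat O$ act on site $x$, and let $\hat O^{(\ell)}(t)$ be its evolution under the terms of $\hat H$ within graph distance $\ell$ of $x$. The Lieb-Robinson bound, in the form that allows arbitrary on-site terms \cite{lieb,nachtergaele}, gives
\begin{equation}
\|\hat O(t)-\hat O^{(\ell)}(t)\|\le\|\hat O\|\sum_{k\ge\ell}\frac{(c_0\,q\,mJt)^k}{k!},
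\label{eq:LR}
\end{equation}
with a numerical constant $c_0$. Since $mJt\le\tau_*/J$, the sum is at most $2e^{-1/J}\le2J^2\le2\eta$ once $\ell\ge C/J$.

Consider the infinite tree in which each site carries a cell label $i$ and has $m$ neighbors with label $j$ for each $j\sim i$. If the girth exceeds $2\ell+1$, the ball of radius $\ell$ in the lattice is identical to the corresponding ball in this tree. It therefore suffices to prove the theorem on the tree, rooted at $x$. Equation~\eqref{eq:LR} also shows that time-dependent correlation functions on the tree exist as limits from finite truncations.

\emph{Cavity recursion}.---We use two copies of the system with the same disorder, and identify distributions with diagonal matrices. Let $\rho_x(t)$ be the reduced density matrix of the root, and let $p$ be the kinetic solution that appears in the theorem. We will prove
\begin{equation}
\big\|\E_\epsilon[\rho_x(t)\otimes\rho_x(t)]-p\otimes p\big\|_1\le C\eta .
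\label{eq:goal}
\end{equation}
Tracing out one copy gives the first bound in Eq.~\eqref{eq:main}. The second follows from $\E(P-p)^2=(\E P^2-p^2)-2p(\E P-p)$.

We work in the interaction picture of the on-site terms, which leaves the diagonal matrix $\rho_x$ unchanged. Write $b^{+1}=\hat b^\dagger$ and $b^{-1}=\hat b$, so that
\begin{equation}
b^{+1}(t)=\sum_{n=0}^{q-1}\sqrt{n+1}\,e^{i(\epsilon+Un)t}|n+1\rangle\langle n| .
\end{equation}
A \emph{vertex} $v=(t,s,c,a)$ consists of a time, a side $s=\pm1$, a charge $c=\pm1$, and a copy $a=1,2$. The map $B_v$ multiplies a matrix by $b^c(t)$ in copy $a$, from the left if $s=1$ and from the right if $s=-1$. We write $\bar v$ for $v$ with the charge reversed, and $\int dv$ for the time integral combined with the sum over the eight labels. The bond $xy$ contributes $iJ\sum_{s,c,a}sB^x_vB^y_{\bar v}$ to the generator of the von Neumann equation.

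For a finite set $\bv$ of vertices, let $A_\epsilon(\bv)$ be the time-ordered product of the $B_v$ on one site with energy $\epsilon$. In the norm induced by the trace norm,
\begin{equation}
\|A_\epsilon(\bv)\|\le q^{|\bv|/2},\qquad A_\epsilon(\bv)=e^{i\epsilon\Theta(\bv)}A_0(\bv),\qquad\Theta(\bv)=\sum_{v\in\bv}c_vt_v .
\label{eq:phase}
\end{equation}

For a site $y\ne x$, the \emph{branch} of $y$ consists of $y$ and its descendants. Define $G_y(\bu)$ by evolving this branch in isolation, inserting $B^y_u$ at the times of the vertices $u\in\bu$, taking the trace, and averaging over all disorder in the branch. It has four properties.
\begin{itemize}
\item $|G_y(\bu)|\le q^{|\bu|/2}$.
\item It does not depend on the final time $T$ of the evolution, provided $T$ is at least as late as all vertices, because the evolution preserves the trace.
\item It vanishes unless the charges add to zero in each copy, by number conservation. In particular only even $|\bu|$ contribute.
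\item It depends on $y$ only through the cell labels of $y$ and its parent.
\end{itemize}

Define a complex measure on finite sets of vertices by
\begin{equation}
\mu_y=\sum_{k\ge2}\frac{(iJ)^k}{k!}\,s_1\cdots s_k\,G_y(\bar v_1,\dots,\bar v_k)\,dv_1\cdots dv_k .
\label{eq:mu}
\end{equation}
We multiply such measures by taking the union of the vertex sets. The unit is the point mass on the empty set. This product is commutative, and the norm $\|\mu\|_T=\int q^{|\bv|/2}|\mu|(d\bv)$, with all times restricted to $[0,T]$, is submultiplicative. For each site put $W_y=\prod_{y'}(1+\mu_{y'})$, where $y'$ runs over the children of $y$.

Now expand the evolution up to time $T$ in the bonds between a site and its children. Each term is a tensor product over the site and the branches of its children. The branches start in a product state and have independent disorder, so both the trace and the average factorize. For $y$ in cell $j$, with all vertices in $[0,T]$, this gives the exact identities
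\begin{align}
G_y(\bu)&=\int W_y(d\bv)\;\hat g_j\big(\Theta(\bu\cup\bv)\big)\,\tr\big[A_0(\bu\cup\bv)\,\varrho_j\big],\label{eq:rec}\\
\E_\epsilon[\rho_x(T)\otimes\rho_x(T)]&=\int W_x(d\bv)\,A_\epsilon(\bv)\,\varrho_x .\label{eq:root}
\end{align}
Here $\varrho_j=p_j^0\otimes p_j^0$, and $\varrho_x$ is the initial two-copy state of the root. In Eq.~\eqref{eq:rec} we averaged over $\epsilon_y$ using Eq.~\eqref{eq:phase}. The series for each child is dominated by $\sum_k(8qJT)^k/k!$. The identities therefore pass from finite truncations to the infinite tree by dominated convergence.

The factor $\hat g_j(\Theta)$ is the source of short memory. Since $\Theta$ depends on each vertex time with slope $\pm1$, integrating it over any one time costs a constant instead of a factor $T$.

\emph{Pair expansion}.---For vertices $u,u'$ at times $t>t'$, define from the kinetic solution
\begin{equation}
\tilde G_j(u,u')=\int d\epsilon\,g_j(\epsilon)\,\tr\big[A_\epsilon(u,u')\,p_j(\epsilon,\kappa t)\otimes p_j(\epsilon,\kappa t)\big],
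\label{eq:Gt}
\end{equation}
extended symmetrically to $t<t'$. It vanishes unless $u$ and $u'$ lie in the same copy and have opposite charges. By Lemma 1, $|\tilde G_j|\le C\gamma(t-t')$. Let $\tilde\mu_j$ be the $k=2$ term of Eq.~\eqref{eq:mu} with $G_y$ replaced by $\tilde G_j$, and put $\Gamma_i=m\sum_{j\sim i}\tilde\mu_j$. Then $\|\tilde\mu_j\|_{T_*}\le C/m$. Let $G^\Gamma_i$ be the right side of Eq.~\eqref{eq:rec} for cell $i$, with $W_y$ replaced by $e^{\Gamma_i}$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $t\le T_*$, restrict all vertices to $[0,t]$, and let $u,u'$ have times $t,t'$. Then}
\begin{align}
\Big\|\int e^{\Gamma_i}(d\bv)\,A_\epsilon(\bv)\,\varrho_x-p\otimes p\Big\|_1&\le C\kappa,\label{eq:L2a}\\
\int_0^tdt'\,\big|G^\Gamma_i(u,u')-\tilde G_i(u,u')\big|&\le C\kappa.\label{eq:L2b}
\end{align}

\emph{Proof.} The term $\Gamma_i^N/N!$ consists of $N$ pairs of vertices. We describe pair $l$ by its labels, its later time $t_l\in[0,t]$, and its length $r_l$. We allow all $r_l>0$, and count configurations with some $r_l>t_l$ as zero in $e^{\Gamma_i}$. Including the factor $q$ from the norm, one pair has weight at most $C\kappa\gamma(r_l)\,dt_l\,dr_l$. Since $\kappa t\le\tau_*$, there is a constant $K\ge1$ that bounds the total weight of a pair, with or without an extra factor $r_l$.

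First let a single pair of length $r$ act on a diagonal matrix $X$ in one copy. The sum over sides and charges gives the diagonal matrix
\begin{equation}
-\kappa\sum_{j\sim i}\sum_{c}\Big\{\langle b^{-c}(r)b^{c}\rangle_j\,[b^c(r),b^{-c}X]-\langle b^{c}b^{-c}(r)\rangle_j\,[b^c(r),Xb^{-c}]\Big\},
\label{eq:pair}
\end{equation}
where $\langle\cdot\rangle_j$ is the average with weight $g_jp_j$ at kinetic time $\kappa t_l$. By Eq.~\eqref{eq:f},
\begin{equation}
\langle\hat b^\dagger(r)\hat b\rangle_j=\int f_j^+(\omega)e^{i\omega r}d\omega,\qquad
\langle\hat b(r)\hat b^\dagger\rangle_j=\int f_j^-(\omega)e^{-i\omega r}d\omega ,
\end{equation}
and the other two correlators are their complex conjugates. For $X=|n\rangle\langle n|$, the coefficient of $|n+1\rangle\langle n+1|$ in Eq.~\eqref{eq:pair} is
\[
2\kappa(n+1)\sum_{j\sim i}{\rm Re}\big[e^{-i(\epsilon+Un)r}\langle\hat b^\dagger(r)\hat b\rangle_j\big].
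\]
By Fourier inversion, its integral over $r>0$ is $2\pi\kappa(n+1)\sum_{j\sim i}f_j^+(\epsilon+Un)$. The transition from $n+1$ to $n$ gives the same expression with $f_j^-$. The loss terms follow because Eq.~\eqref{eq:pair} is traceless.

Thus one pair, summed over labels and integrated over its length, acts on diagonal two-copy matrices as $\kappa(L_i\otimes1+1\otimes L_i)$. The Dyson series for $p\otimes p$ is therefore an integral over the same pair configurations, with the same weights, as the integral in Eq.~\eqref{eq:L2a}. In the Dyson series the pairs act one after another, in the order of the $t_l$.

The two integrands agree when the intervals $[t_l-r_l,t_l]$ are disjoint and contained in $[0,t]$. Call all other configurations \emph{bad}. In a bad configuration, either $t_l<r_l$ for some $l$, or $t_{l'}\in[t_l-r_l,t_l]$ for some $l'\ne l$. In each case one time is confined to an interval of length $r_l$. Integrating over that time first, the total bad weight is at most
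\begin{equation}
C\kappa\sum_{N\ge1}\frac{N^2K^N}{N!}\le C\kappa .
\label{eq:bad}
\end{equation}
This proves Eq.~\eqref{eq:L2a}.

For Eq.~\eqref{eq:L2b} we may take $u,u'$ in the same copy with charges $c,-c$, since otherwise both terms vanish. Insert the Dyson series for $p_i\otimes p_i$ into Eq.~\eqref{eq:Gt} and integrate over $\epsilon$. Both $\tilde G_i$ and $G_i^\Gamma$ become integrals over pair configurations of $\hat g_i(\Theta)$ times a trace bounded by $q^{N+1}$. They have the same phase,
\begin{equation}
\Theta=c\,(t-t')+\sum_lc_lr_l ,
\end{equation}
where $c_l$ is the charge of the later vertex of pair $l$. The integrands agree if the configuration is not bad and all $t_l<t'$. Since $\int dt'\,|\hat g_i(\Theta)|\le C$, bad configurations contribute at most $C\kappa$ by Eq.~\eqref{eq:bad}.

It remains to treat $t_l\ge t'$ for some $l$. This forces
\[
0\le t-t_l\le t-t'\le|\Theta|+\sum_kr_k .
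\]
The phase does not involve $t_l$, so the integral over $t_l$ gives a factor $C\kappa(|\Theta|+\sum_kr_k)$. Integrating over $t'$ against $\gamma(\Theta)$ turns this into $C\kappa(1+\sum_kr_k)$. The remaining integrals and the sums over $l$ and $N$ are again bounded as in Eq.~\eqref{eq:bad}. $\square$

\medskip
\emph{Proof of the theorem}.---Let
\begin{equation}
D(T)=m\max_y\|\mu_y-\tilde\mu_{j(y)}\|_T ,
\end{equation}
where $j(y)$ is the cell of $y$. The maximum is over finitely many types of branch. By the convergence of Eq.~\eqref{eq:mu}, $D$ is continuous and nondecreasing, with $D(0)=0$. Suppose that $T\le T_*$ and $D(T)\le1$.

Then $\|\mu_y\|_T\le C/m$, and $\|1+\mu_y-e^{\tilde\mu_{j(y)}}\|_T\le D(T)/m+C/m^2$. For a site $y$ in cell $j$, the measure $e^{\Gamma_j}$ is a product of one factor $e^{\tilde\mu}$ for each of its at most $4m$ neighbors. The product $W_y$ lacks only the factor of the parent, which differs from $1$ by at most $C/m$. Every factor has norm at most $e^{C/m}$. Replacing the factors one at a time gives
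\begin{equation}
\|W_y\|_T\le C,\qquad\|W_y-e^{\Gamma_j}\|_T\le C\,[D(T)+1/m].
\label{eq:W}
\end{equation}
The same bounds hold at the root.

Consider first the terms of Eq.~\eqref{eq:mu} with $k\ge4$. In Eq.~\eqref{eq:rec}, integrate $|\hat g_j(\Theta)|$ over one of the $k$ external times. With Eq.~\eqref{eq:W}, this gives $\int|G_y(\bu)|\,d\bu\le C(8\sqrt q)^kT^{k-1}$. By Eq.~\eqref{eq:small}, these terms contribute to $D(T)$ at most
\begin{equation}
Cm\sum_{k\ge4}\frac{(8qJ)^kT^{k-1}}{k!}\le C\,\kappa T\,(JT)^2\le C\eta .
\label{eq:high}
\end{equation}

For $k=2$, let the later vertex $u$ have time $t\le T$, and use Eq.~\eqref{eq:rec} with final time $t$. The measure $W_y-e^{\Gamma_j}$ does not depend on the time $t'$ of $u'$. Integrating $|\hat g_j(\Theta)|$ over $t'$, and using Eqs.~\eqref{eq:W} and \eqref{eq:L2b}, gives
\begin{equation}
\int_0^tdt'\,|G_y(u,u')-\tilde G_j(u,u')|\le C\,[D(t)+\eta].
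\end{equation}
We multiply by $qmJ^2=q\kappa$, sum over labels, integrate over $t$, and add Eq.~\eqref{eq:high}. The result is
\begin{equation}
D(T)\le C\eta+C\kappa\int_0^TD(t)\,dt .
\end{equation}
By Gronwall's inequality, $D(T)\le C\eta\,e^{C\tau_*}$, which is below $1/2$ for small $\eta$. By continuity $D$ cannot reach $1$ before $T_*$, so $D(T_*)\le C\eta$. Equations~\eqref{eq:root}, \eqref{eq:W}, and \eqref{eq:L2a} now give Eq.~\eqref{eq:goal}. The initial state of the root never entered $D$, which proves the last statement of the theorem. $\square$

\medskip
\emph{Proof of Corollary 1}.---By the theorem, $\langle\hat n_x\rangle$ differs from $\sum_nn\,p_i(n;\epsilon_x,\tau)$ by at most $C\sqrt\eta$ in root mean square. The latter quantities are independent for different sites. Their average over a cell has variance at most $q^2/M\le q^2/m\le C\eta$. This proves Eq.~\eqref{eq:imb} for $q=1$.

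For $q\ge2$, insert the hard-core solution $(1-\bar n_i,\bar n_i,0,\dots)$ into Eq.~\eqref{eq:kin}. Terms with $n=k=0$ reproduce Eq.~\eqref{eq:hc}. The only other nonzero terms have $(n,k)=(1,0)$ or $(0,1)$, and they contain a factor $g_j(\epsilon\pm U)$. The residual is thus at most $C\theta$ in the norm $\max_i\int g_i\sum_n|\cdot|\,d\epsilon$. On probability distributions, the right side of Eq.~\eqref{eq:kin} is Lipschitz in this norm, because $g$ and the rates are bounded. By Gronwall's inequality the two solutions differ by at most $C\theta$, which gives Eq.~\eqref{eq:imb}.

If $g>0$, then for each $\epsilon$ Eq.~\eqref{eq:hc} is the backward equation of an irreducible Markov chain on the finite set $\Lambda$. Hence $\bar n_i(\epsilon)$ converges to a value $\bar n(\epsilon)$ independent of $i$. By dominated convergence the cell densities tend to $\int g_i\bar n\,d\epsilon$. This profile is reflection symmetric, so ${\cal I}_K\to0$. $\square$

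\medskip
\emph{Derivation of Eqs.~\eqref{eq:exact} and \eqref{eq:tail}}.---Without a trap, Eq.~\eqref{eq:hc} is the lattice heat equation with rate $2\pi g(\epsilon)$. The solution depends only on the column $l=1,\dots,L$. The normalized modes are $\sqrt{2/L}\cos[\pi k(l-\frac12)/L]$, with eigenvalues $\lambda_k$. The step function $\pm1$ has squared overlap $8/(L\lambda_k)$ with the odd modes and zero overlap with the even ones. This gives Eq.~\eqref{eq:exact}.

For the unit Gaussian, the substitution $y=g(\epsilon)$ gives
\begin{equation}
F(s)=\sqrt2\int_0^{g(0)}\frac{e^{-sy}\,dy}{\sqrt{\ln[g(0)/y]}}\sim\frac{\sqrt2}{s\sqrt{\ln s}} .
\end{equation}
The sum $\sum_{k\ {\rm odd}}8/(L^2\lambda_k^2)$ is $1/L$ times the expectation of the inverse Laplacian in the step function. Summation by parts shows that it equals $L^{-1}\sum_{l=1}^{L-1}\min(l,L-l)^2=(L^2+2)/12$. Equation~\eqref{eq:tail} follows.

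\medskip
\emph{Proof of Corollary 2}.---Let every site other than $x$ start in the uniform distribution $p^0=1/(q+1)$. For this distribution $f_j^+=f_j^-$, so it is a stationary solution of Eq.~\eqref{eq:kin} and $L_i$ is a constant symmetric matrix. Fix a cell $j\sim i$. The term $k=n$ in Eq.~\eqref{eq:f} shows that each rate between $n$ and $n+1$ is at least $2\pi g_j(\epsilon)/(q+1)$. The gap of $L_i$ is therefore at least $c_qg_j(\epsilon)$, with $c_q>0$ depending only on $q$.

The autocorrelation is a linear combination of the probabilities $P_x(n,t)$ obtained by starting site $x$ in each of its $q+1$ Fock states. The last statement of the theorem gives
\begin{equation}
\E_\epsilon c_x(t)\le\frac{q^2}4e^{-c_qg_j(\epsilon)\tau}+C\eta\qquad(\tau\le\tau_*).
\end{equation}
In each realization, $c_x(t)$ is a sum of terms $\cos\omega t$ with nonnegative weights, and the weight at $\omega=0$ is $Q_x$. The average $(2/T)\int_0^T(1-t/T)\cos\omega t\,dt$ is nonnegative and equals one at $\omega=0$. Taking $T=T_*$ yields
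\begin{equation}
\E\,Q_x\le\frac{q^2}4\int g_i(\epsilon)\min\Big\{1,\frac{2}{c_q\,g_j(\epsilon)\,\tau_*}\Big\}d\epsilon+C\eta .
\end{equation}
Since $g$ is positive and continuous, the first term tends to zero as $\tau_*\to\infty$, uniformly for $|V_i-V_j|\le v$. Choose $\tau_*$ so that it is below $\delta/2$, and then take $\eta_0=\delta/(2C)$. $\square$

\end{document}
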